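# GHZ states or Bell pairs maximize the $N$-body correlations in all but finitely many cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which state of $N$ parties with local dimension $d$ has the strongest $N$-body correlations? Eltschka and Siewert answered this for qubits and for up to four parties. They argued that in general the Greenberger-Horne-Zeilinger (GHZ) state competes with a product of Bell pairs, with possible exceptions near the line $d\simeq0.6275\,N$. We prove that one of these two states is exactly optimal for all but finitely many pairs $(N,d)$, and we classify the pure maximizers. There is no restriction on the ratio $N/d$. In particular, the transition from genuinely multipartite entangled to partially separable maximizers is sharp.

## 1 Introduction

The Bloch representation sorts the terms of a density operator by the parties on which they act. Every operator on $(\mathbb C^d)^{\otimes N}$ has an orthogonal decomposition $X=\sum_ZX_Z$, where $X_Z$ is the identity on the parties in $Z$ and traceless on each of the others. The $N$-sector length $S_N(\rho)=d^N\|\rho_\emptyset\|_2^2$ measures the correlations that involve all parties.

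For qubits, the GHZ state maximizes $S_N$. This is due to Tran *et al.* for odd $N$ [2], to Wyderka and Gühne for small even $N$ [3], and to Eltschka and Siewert for all even $N$ [1]. Reference [1] also solves $N\le4$ for every $d$ and finds that two Bell pairs are optimal for $N=4$. Later work treats graph states [4] and further qubit constraints [5]. We know of no published exact maximum with $d\ge3$ and $N\ge5$.

Call a pure state *Bell-type* if it is a product of maximally entangled pairs and, for odd $N$, one three-party state with maximally mixed one-party marginals. With $t=1/d$ and $f=S_N/d^N$, the two candidates have the values [1]

$$
\begin{aligned}
f_{\rm GHZ}&=1-t+t(1-t)^N+(1-t)(-t)^N,\\
f_{\rm Bell}&=\begin{cases}(1-t^2)^{N/2},&N\text{ even},\\ (1-t^2)^{(N-3)/2}(1-3t^2+2t^3),&N\text{ odd}.\end{cases}
\end{aligned}
$$

They cross near $N=\gamma_cd$, where $\gamma_c\simeq1.594$ is the positive root of $1-e^{-\gamma}=\gamma/2$. Reference [1] gives heuristic arguments that the candidates are at least nearly optimal far from this line. Our result is exact and includes the line itself.

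**Theorem.** *There is an absolute constant $n_0$ such that for all $N,d\ge2$ with $N+d\ge n_0$,*

$$
\max_\rho S_N(\rho)=d^N\max\{f_{\rm GHZ},f_{\rm Bell}\}.\tag{1}
$$

*Every pure maximizer is Bell-type or local-unitarily equivalent to the GHZ state.*

We do not compute $n_0$, and we do not settle the finitely many remaining cases.

The proof rests on a monogamy estimate whose error is small relative to the local purity. Its conditioning argument comes from Brandão and Harrow [6] and Brandão, Piani and Horodecki [7], in the greedy form of Qi and Ranard [8]. We pass to the Hilbert-Schmidt norm by the fourth-moment method of Refs. [9,10]. The estimate shows that a competitive state either contains an approximate product branch or is almost paired. We then turn each alternative into an exact statement, the first by a two-copy version of IMS localization [11].

## 2 Definitions and preliminaries

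Since $S_N$ is convex, it suffices to consider pure states. For a vector $\phi$, possibly unnormalized, let $\phi_A$ be its reduced operator on $A$. Put

$$
P_A=\operatorname{Tr}\phi_A^2,\qquad x_i=\max_{j\ne i}\|\phi_{ij}\| .
$$

Here $\|\cdot\|$ is the operator norm and $\|\cdot\|_p$ is the Schatten norm. A bar over a quantity averages over single parties, as in $\bar P=\frac1N\sum_iP_i$. Unit vectors have $P_i\ge t$.

On two copies of the system, let $F_j$ swap party $j$. Put $F_A=\prod_{j\in A}F_j$ and $Y=\frac1N\sum_jF_j$. We write $\langle K\rangle_{\phi,\chi}$ for the expectation in $\phi\otimes\chi$. For $X=|\phi\rangle\langle\chi|$, define the positive measure $\mu_{\phi,\chi}(Z)=\|X_Z\|_2^2$, with integrals written $\mu[\cdot]$. One subscript means $\chi=\phi$. As is familiar from weight enumerators [12],

$$
\langle F_A\rangle_{\phi,\chi}=\operatorname{Tr}\phi_A\chi_A=\|\operatorname{Tr}_AX\|_2^2=d^{|A|}\mu_{\phi,\chi}(Z\supseteq A).\tag{2}
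$$

In multilinear expressions we may therefore replace $tF_j$ by the indicator $1_{j\in Z}$. In particular,

$$
f(\phi)=\mu_\phi(\emptyset)=\Big\langle\prod_j(1-tF_j)\Big\rangle_\phi .
$$

Put $f^*=\max\{f_{\rm GHZ},f_{\rm Bell}\}$. If the theorem fails, there is a sequence with $n=N+d\to\infty$ and unit vectors $\psi$ such that $f(\psi)\ge f^*$, although no $\psi$ is GHZ or Bell-type. We fix such a sequence and pass to subsequences freely. Thus we may assume

$$
\gamma=N/d\longrightarrow\gamma_\infty\in[0,\infty].
$$

Estimates are asserted for large $n$. Positive constants $c,C$ may depend on $\gamma_\infty$. In statements about arbitrary vectors, every $o(\cdot)$ is uniform in the vectors and the parties.

## 3 Monogamy of purities

**Lemma 1.** *Let $\phi$ be a unit vector, $A$ a nonempty set of parties, $m,k\ge1$ integers, and $\Delta=|A|\ln d/k$. There is a set $T$ disjoint from $A$, with $|T|<mk$, and a measurement on $T$ with pure conditional states $\phi^a$, such that the following holds. For $A'\subseteq A$ and $B$ disjoint from $A\cup T$ with $|B|\le m$, the state $\tau_{A'B}=\mathbb E\,\phi^a_{A'}\otimes\phi^a_B$ satisfies*

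$$
\|\tau_{A'B}\|_2^2\le\min\{P_{A'},P_B\},\qquad
\|\phi_{A'B}-\tau_{A'B}\|_2\le C\big(P_{A'}^{1/4}\sqrt\Delta+\Delta\big).\tag{3}
$$

*Proof.* The first bound follows by expanding the square.

We measure a block of parties with the POVM $|g\rangle\langle g|$, where $g$ is a standard complex Gaussian vector on the whole block. Keep adding blocks of size at most $m$ to $T$ while some block lowers the mean conditional entropy of $A$ by more than $\Delta$. This takes fewer than $k$ steps.

Put $X_g=\langle g|\phi_{A'B}|g\rangle$ and $X'_g=\langle g|\tau_{A'B}|g\rangle$, with $g$ on $B$. These positive operators have equal traces. The entropy decrease from measuring $B$ is a mean relative entropy. Joint convexity and monotonicity therefore give $\mathbb E_gS(X_g\|X'_g)\le\Delta$.

Let $h_g=\|\sqrt{X_g}-\sqrt{X'_g}\|_2$. The inequality $S(\rho\|\rho')\ge-2\ln\operatorname{Tr}\sqrt\rho\sqrt{\rho'}$ yields $\mathbb Eh_g^2\le\Delta$. Moreover,

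$$
\|X_g-X'_g\|_2\le2\|X'_g\|^{1/2}h_g+h_g^2 .
$$

For Hermitian $K$, Wick's formula gives $\mathbb E\|\langle g|K|g\rangle\|_2^2=\|K\|_2^2+\|\operatorname{Tr}_BK\|_2^2$. Hence $\mathbb E\|X'_g\|\le\sqrt{2P_{A'}}$, and $z=\|X_g-X'_g\|_2$ obeys

$$
\mathbb Ez\le C\big(P_{A'}^{1/4}\sqrt\Delta+\Delta\big),\qquad \mathbb Ez^2\ge\|\phi_{A'B}-\tau_{A'B}\|_2^2 .
$$

A real quadratic Gaussian polynomial has $L^4$ norm at most three times its $L^2$ norm [13]. Since $z^2$ is a sum of squares of such polynomials, $\mathbb Ez^4\le81(\mathbb Ez^2)^2$. Hölder's inequality now gives $(\mathbb Ez^2)^{1/2}\le9\,\mathbb Ez$. $\square$

Fix a party $i$. Let $J$ consist of the $\lceil d^{1/4}\rceil$ other parties with the largest $P_{ij}$, or of all other parties if there are fewer.

**Lemma 2.** *For a unit vector and any set $V\not\ni i$,*

$$
\sum_{j\in V}P_{ij}\le x_i+|V|\sqrt{P_i},\tag{4}
$$

$$
\sum_{j\in V\setminus J}P_{ij}\le C(|V|+d^{7/8})P_i,\qquad
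\sum_{j\in V}P_{ij}\le x_i+C(|V|+d^{7/8})P_i.\tag{5}
$$

*Proof.* Taking the trace on three distinct parties gives

$$
\|\phi_{ij}^{1/2}\phi_{ik}^{1/2}\|^2\le\operatorname{Tr}\phi_{ij}\phi_{ik}=P_i.\tag{6}
$$

Put $H=\sum_{j\in V}\phi_{ij}$ and $h=\langle\phi|H|\phi\rangle=\sum_VP_{ij}$. Then

$$
h^2\le\|H\phi\|^2\le x_ih+\sqrt{P_i}\Big(\sum_V\sqrt{P_{ij}}\Big)^2,
$$

which proves (4). By Lemma 1 with $A=\{i\}$ and $m=1$, the $k$th largest $P_{ij}$ is at most $C(P_i+k^{-2}\ln^2d)$. Summing over the ranks $k>|J|$ that occur in $V$, and using $P_i\ge t$, gives the first bound in (5). The second follows by applying (4) to $V\cap J$. $\square$

Now apply Lemma 1 with $A=\{i\}\cup J$, $m=\lceil\ln n\rceil$ and $k=\lceil n^{7/8}\rceil$. Call the parties outside $A\cup T$ *outer*, and denote their set by $\Lambda$. We have

$$
|A\cup T|=o(n),\qquad \Delta=o(\sqrt t),\qquad \|\phi_{iB}-\tau_{iB}\|_2=o(\sqrt{P_i})\tag{7}
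$$

for $B\subseteq\Lambda$ with $|B|\le m$.

Let $M=F_i\prod_{j\in J}(1-tF_j)$. For independent outcomes $a,b$, define

$$
M_{ab}=\langle M\rangle_{\phi^a,\phi^b},\qquad y_{ab}=\frac1N\sum_{k\in\Lambda}\operatorname{Tr}\phi_k^a\phi_k^b .
$$

Both lie in $[0,1]$ by (2). Put $s_i=\mathbb EM_{ab}$ and $b_i=P_i-s_i$. Thus $tb_i$ is the measure of the event that $Z$ contains $i$ and meets $J$. Finally, let $\theta(x)=(1-e^{-x})/x$, a decreasing function with $\theta(\gamma_c)=\frac12$.

**Lemma 3.** *If $\gamma_\infty<\infty$, every unit vector satisfies $b_i\le tx_i+o(P_i)$ and*

$$
d\,\mu[1_{i\in Z}/|Z|]\ge\theta(\gamma)P_i-t-o(P_i),\tag{8}
$$

$$
d\,\mu[1_{i\in Z}/|Z|]\ge\tfrac12b_i+\mathbb E\,M_{ab}\theta(\gamma y_{ab})-o(P_i+\bar P).\tag{9}
$$

*Proof.* Here $d\to\infty$ and $n=O(d)$. The bound on $b_i$ follows from the union bound and (4). By (5), the event that $Z$ contains $i$ and meets $T$ has measure $o(tP_i)$. Up to this error, the sets with $Z\cap A=\{i\}$ contribute

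$$
\mu\Big[\frac{1_{Z\cap A=\{i\}}}{1+|Z\cap\Lambda|}\Big]=\int_0^t\Big\langle M\prod_{k\in\Lambda}(1-uF_k)\Big\rangle_\phi du .
$$

Expand the integrand in the swaps $F_{A'}F_B$ and replace $\phi_{A\Lambda}$ by $\mathbb E\,\phi_A^a\otimes\phi_\Lambda^a$. Since $\sum_Bt^{|B|}\le e^\gamma$, the errors are as follows.

- Terms with $|B|>m$ contribute at most $C\sum_{k>m}\gamma^k/k!=o(t)$.
- The remaining terms with $A'=\{i\}$ change by $o(P_i)$, by (3) and (7).
- All other terms change by at most $Ct|J|\sqrt\Delta=o(t)$ in total.

Next, $1-uF_k\ge e^{-uF_k-u^2}$ and $Nt^2\to0$. By Jensen's inequality, the new integrand is at least $(1-o(1))\mathbb EM_{ab}e^{-uNy_{ab}}$. Integration gives the second term of (9) with error $o(P_i)$, and hence (8).

For the first term of (9), we show that almost all the measure $tb_i$ lies on sets with $|Z|=2$. Sets containing $i$ and two parties of $J$ have measure at most $|J|^2t^3=o(t^2)$. Sets containing $i$ and meeting both $J$ and $\Lambda$ have measure at most

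$$
t^3\sum_{j\in J,\,k\in\Lambda}P_{ijk}\le Ct^3|J|N(\bar P+\Delta)=o(t\bar P),
$$

by (3). $\square$

## 4 A competitive state is GHZ or almost paired

The aim of this section is to show that our sequence $\psi$ satisfies

$$
\gamma_\infty\le\gamma_c,\qquad \sum_i(1-x_i)=o(d),\qquad\sum_iP_i=o(d).\tag{10}
$$

This is trivial for $\gamma_\infty=0$, so assume $\gamma_\infty>0$. Define

$$
\lambda=\frac{1+(-t)^N-f^*}{t},\qquad
\mathcal W=1+(-t)^NF_{\rm all}-\prod_j(1-tF_j)-\lambda Y,
$$

and put $W(\phi)=\langle\mathcal W\rangle_\phi$. Comparison with the GHZ value gives

$$
0<\lambda\le1-(1-t)^N+(-t)^N.\tag{11}
$$

For finite $\gamma_\infty$, we have $\lambda/\gamma\to\theta_*:=\min\{\frac12,\theta(\gamma_\infty)\}$. Furthermore,

$$
W(\psi)=f^*-f(\psi)-\lambda(\bar P-t)\le0.\tag{12}
$$

Suppose first that $\gamma_\infty<\infty$. Summing (9) over $i$ gives, for every unit vector $\phi$,

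$$
\frac{W(\phi)}\gamma\ge(\tfrac12-\theta_*)\bar b+(\theta(\gamma_\infty)-\theta_*)\bar s+c\,\overline{\mathbb EM_{ab}(1-y_{ab})}-o(\bar P).\tag{13}
$$

Consequently there is a sequence $\omega\to0$ such that $W(\phi)\ge-\omega\bar P$ and

$$
W(\phi)\le0\quad\Longrightarrow\quad\overline{\mathbb EM_{ab}(1-y_{ab})}\le\omega\bar P.\tag{14}
$$

The first statement and (12) give $d\bar P(\psi)\to1$. The bound on $b_i$ also gives

$$
\bar s=o(\bar P)\quad\Longrightarrow\quad\bar x\to1,\quad d\bar P\to1.\tag{15}
$$

If $\gamma_\infty<\gamma_c$, then (12), (13) and (15) already prove (10). From now on, let $\gamma_\infty\ge\gamma_c$.

For $\gamma_\infty=\infty$, use $M=F_i$ instead, so that $s_i=P_i$. Equations (5) and (7) give

$$
\mu[|Z|]=\gamma\bar P,\qquad\mu[|Z|^2]=\gamma^2\big(\overline{\mathbb EM_{ab}y_{ab}}+o(\bar P)\big).
$$

If $W(\phi)\le0$, then $\mu(Z\ne\emptyset)\le(1+o(1))\bar P$ by (11). The inequality $\mu[|Z|]^2\le\mu(Z\neq\emptyset)\,\mu[|Z|^2]$ therefore proves (14) in this case too.

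Enlarge $\omega$ so that $\omega\ge N^{-1/4}$, and put $r=\omega^{1/3}$. Given local unit vectors $|0\rangle_j$, let

$$
e_j=1-|0\rangle\langle0|_j,\qquad D=\sum_je_j .
$$

We say that a unit vector has a *$\nu$-branch* if $\Pr(D\le rN/2)\ge\nu t$ for some choice of these local vectors. The next lemma, proved in the Appendix, says that removing a branch cannot increase $W$.

**Lemma 4.** *There is a sequence $\nu\to0$, with $\nu\ge r$, such that the following holds. For every unit vector $\phi$ with a $\nu$-branch, there are vectors $\sigma,\phi'$ with*

$$
\|\sigma\|^2=1-\|\phi'\|^2\ge\nu t/5,\qquad\Gamma:=W(\phi)-W(\phi')\ge0,
$$

$$
\langle Y\rangle_{\sigma,\phi'}\le C\Gamma/r^2,\qquad\|\phi_A-\sigma_A-\phi'_A\|_1\le\Gamma\quad(|A|\le2).\tag{16}
$$

*If $\Gamma=0$, then $\phi=\sigma+\phi'$, the vector $\sigma$ is a product vector, and $\sigma_j\phi'_j=0$ for every $j$.*

We claim that a unit vector with $W(\phi)\le0$ and $\bar s\ge3\nu\bar P$ has a $\nu$-branch. By (14), Markov's inequality and $M_{ab}\le1$, there are a party $i$ and an outcome $b$ with

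$$
\Pr\nolimits_a\big(y_{ab}\ge1-\sqrt\omega\big)\ge2\nu t .
$$

In particular, $|\Lambda|\ge(1-\sqrt\omega)N$. For $k\in\Lambda$, choose $|0\rangle_k$ as a top eigenvector of $\phi^b_k$, so that $1-\phi_k^b\ge e_k/2$. For the outcomes $a$ above, $\sum_\Lambda e_k$ has mean at most $2\sqrt\omega N$ in $\phi^a$. Markov's inequality gives $\Pr(D\le5\sqrt\omega N)\ge\nu t$, which proves the claim.

Start with $\phi^{(0)}=\psi$. As long as $\phi^{(k)}$ is nonzero and its normalization has a $\nu$-branch, apply Lemma 4 and rescale. This produces $\sigma^{(k)}$, $\phi^{(k+1)}$ and $\Gamma_k=W(\phi^{(k)})-W(\phi^{(k+1)})\ge0$. Every $\phi^{(k)}$ has $W\le0$.

Suppose the process reaches zero or never stops. Then $\phi^{(k)}\to0$ and $0\ge W(\psi)=\sum_k\Gamma_k$, so all $\Gamma_k$ vanish. Thus $\psi$ is a sum of product vectors that are mutually orthogonal on every party. Equation (12) gives $\bar P=t$, so $\psi$ is a GHZ state, which we excluded.

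The process therefore stops at a vector $\chi$ with $\epsilon=\|\chi\|^2>0$. Its normalization has $\bar s<3\nu\bar P$. This excludes $\gamma_\infty=\infty$, and (13) then forces $\gamma_\infty=\gamma_c$. By (15), $\bar P(\chi)=t\epsilon^2(1+o(1))$, and so

$$
\sum_k\Gamma_k\le-W(\chi)\le2\omega t\epsilon^2 .
$$

After rescaling, the trace-norm errors in (16) total at most $\sum_k\Gamma_k/\epsilon\le2\omega t\epsilon$. Up to errors of this size, $\psi_A-\chi_A=\sum_k\sigma^{(k)}_A$ and $\chi_A\le\phi_A^{(k+1)}$ for $|A|\le2$. Hence

$$
\frac1N\sum_j\operatorname{Tr}(\psi_j-\chi_j)\chi_j\le Cr^{-2}\sum_k\Gamma_k+4\omega t\epsilon=o(t\epsilon).
$$

The marginals of both $\psi$ and $\chi/\sqrt\epsilon$ have mean squared Hilbert-Schmidt distance $o(t)$ from the maximally mixed state. The left side therefore equals $t\epsilon(1-\epsilon+o(1))$, and $\epsilon\to1$. It follows that $\|\psi_{ij}-\chi_{ij}\|_1\to0$ uniformly. By (15) for $\chi/\sqrt\epsilon$, we get $\bar x(\psi)\to1$. This proves (10).

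## 5 Bell-type states are optimal among almost paired states

We now use (10). Fix a sufficiently small $\delta>0$. Below, the constants $C$ do not depend on $\delta$.

Call a pair $l=\{i,j\}$ *good* if $P_i,P_j\le\delta$ and $\epsilon_l:=1-\|\psi_{ij}\|\le\delta$. Good pairs are disjoint by (4). Let $m$ be their number and $U$ the set of remaining parties. Since $\|\psi_{ij}\|\ge1-\delta$ implies $\sqrt{P_j}\le\sqrt{P_i}+\delta$, each $i\in U$ has $x_i<1-\delta$ or $P_i\ge\delta/4$. Thus $|U|=o(d)$.

Measure, on each good pair, the projector $Q_l$ onto the top eigenvector of $\psi_l$. Call the pair *broken* if the outcome is zero, which has probability $\epsilon_l$. Let $\epsilon_l'$ be the probability that $l$ is broken and at most $\sqrt d$ pairs are broken in total. The following estimate is proved in the Appendix.

**Lemma 5.** *Put $g_U=\mu_\psi(Z\cap U=\emptyset)$. Then*

$$
f(\psi)\le(1-t^2)^m(g_U-\mathcal D),\qquad
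\mathcal D=\frac t5\sum_{i\notin U}(P_i-t)+t^2\sum_l\Big(\frac{\epsilon_l}4+\frac{3\epsilon_l'}2\Big).\tag{17}
$$

Bonferroni's inequality, followed by (5) and the description of $U$, gives

$$
g_U\le1-t\sum_{i\in U}P_i+t^2\!\!\sum_{i<j\in U}\!\!P_{ij}
\le1-\frac{t^2}2|U|-\sum_{i\in U}\Big[\frac t2(P_i-t)+\frac\delta4t^2\Big].\tag{18}
$$

*Even $N$.* Here $f_{\rm Bell}\ge(1-t^2)^m(1-t^2|U|/2)$. Equations (17) and (18) force $U=\emptyset$ and $\mathcal D=0$. Hence $\psi$ is Bell-type, a contradiction.

*Odd $N$.* Write $|U|=2s+1$. Now $f_{\rm Bell}\ge(1-t^2)^m(1-(s+2)t^2)$. Equations (17) and (18) imply

$$
|U|\le6/\delta,\qquad\sum_l\epsilon_l\le6,\qquad P_i\le Ct\quad\text{for all }i.
$$

Let $q$ be the probability that some good pair is broken. Then $q\le\sum_l\epsilon_l$ and $q\le\sum_l\epsilon'_l+6/\sqrt d$. Equation (17) and the first inequality in (18) yield

$$
\sum_{i<j\in U}P_{ij}\ge s-1+\tfrac74q-o(1).\tag{19}
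$$

For an upper bound, fix $\kappa>0$ and diagonalize each $\psi_{ij}$ with $i<j\in U$. Consider the rank-one eigenprojectors with eigenvalues $p_e\ge\kappa$. Their number is bounded. Projectors on equal or disjoint pairs commute. By (6), projectors on pairs with one common party have a product of norm $o(1)$.

Measure the $Q_l$, and then these projectors in succession. Projector $e$ gives outcome one with probability $p_e+o(1)$. With probability $1-o(1)$, the projectors giving outcome one belong to disjoint pairs, so there are at most $s$ of them.

If there are $s$ of them and no good pair is broken, then $N-1$ parties have been projected onto a pure state. The remaining party $i$ is then also pure. Each of the boundedly many outcomes of this kind therefore has probability at most $\|\psi_i\|+o(1)=o(1)$. Consequently,

$$
0\le\sum_ep_e\le s-1+q+o(1).\tag{20}
$$

No pair in $U$ is good, so $p_e<1-\delta$. Hence the left side of (19) is at most $(1-\delta)\sum_ep_e+\kappa|U|^2$. Since $\kappa$ is arbitrary, we obtain

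$$
\delta(s-1+q)+\tfrac34q\le o(1).
$$

Together with (20), this forces $q\to0$ and $s=1$.

Thus $U=\{i,j,k\}$, and $\psi_U$ is a rank-one positive operator of trace $1-q$ plus a positive operator of trace $q$. Complementary marginals of the first summand have equal nonzero spectra. It follows that

$$
P_{ij}-P_k\le2q\sqrt{P_k}+q^2=o(q),\qquad P_U\ge1-2q .
$$

Inclusion-exclusion on $U$ now gives

$$
g_U\le1-3t^2+2t^3-(t-t^2)\sum_{i\in U}(P_i-t)+o(t^2q).
$$

Since $\mathcal D\ge t^2q/4$, Eq. (17) is compatible with $f(\psi)\ge f_{\rm Bell}$ only if $q=0$ and every $P_i=t$. Again $\psi$ is Bell-type. This contradiction proves the theorem. $\square$

## 6 Conclusions

The two-candidate picture of Ref. [1] is exact outside a finite part of the $(d,N)$ plane. Outside that part, and for $N\ge4$, maximum $N$-body correlations force a pure state to be genuinely multipartite entangled precisely when $f_{\rm GHZ}>f_{\rm Bell}$. For $N/d\to\gamma\in(0,\infty)$, Eq. (1) becomes

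$$
\max_\rho S_N=d^N\Big[1-\frac{\min\{\gamma/2,\,1-e^{-\gamma}\}+o(1)}d\Big].
$$

The coefficient has a kink at $\gamma_c$, and no third family of maximizers appears there. Whether (1) also holds for all small systems remains open.

## Appendix

### Proof of branch removal, Lemma 4

*Cutoffs.* Put $r'=r^{1/3}$. Fix a smooth nondecreasing function $\vartheta$ that equals $0$ on $(-\infty,1]$ and $\pi/2$ on $[2,\infty)$. Define

$$
h_0(x)=\cos\vartheta\Big(\frac x{rN}\Big),\quad h_*(x)=\sin\vartheta\Big(\frac x{rN}\Big),\quad
h_2(x)=\cos\vartheta\Big(\frac{N-x}{r'N}\Big),\quad h_1(x)=h_*(x)\sin\vartheta\Big(\frac{N-x}{r'N}\Big).
$$

Then $h_0^2+h_*^2=1$ and $h_1^2+h_2^2=h_*^2$.

Choose the local vectors $|0\rangle_j$ anew so as to maximize $\langle\phi|H(D)|\phi\rangle$, where $H(x)=\sum_{y\ge x}h_0(y)^2$ and $y$ runs over integers. Put

$$
v^s=h_s(D)\phi\quad(s=0,1,2),\qquad\sigma=v^0,\qquad\phi'=h_*(D)\phi,\qquad p=\|\sigma\|^2 .
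$$

We have $H\le(2rN+1)h_0^2$, and $H(x)\ge rN/2$ for $x\le rN/2$. The branch assumption therefore gives $p\ge\nu t/5$.

Abbreviate $K_{ss'}=\langle K\rangle_{v^s,v^{s'}}$ and $\eta_s=\langle v^s|D|v^s\rangle/N$. We will prove

$$
\Gamma\ge crG,\qquad G:=p(\eta_0+\eta_1)+Y_{02}.\tag{A1}
$$

Let $w$ be the probability in $\phi$ of the shell $rN/3\le D\le(1-2r')N$. Let $w'$ be that of the shell $(1-2r')N<D\le(1-r/3)N$. Then

$$
w+\|v^1\|^2\le\frac{CG}{rp},\qquad w'\le\frac{CG}{rp^2}.\tag{A2}
$$

The first bound is Markov's inequality. For the second, pair $(1-e_j)\sigma_j(1-e_j)\le2\sigma_j+2e_j\sigma_je_j$ with $v_j^2$ and average over $j$. This gives $p\langle v^2|1-D/N|v^2\rangle\le2Y_{02}+3\eta_0$, and Markov's inequality applies again.

Since $pN\ge r/5$ and $r\ge N^{-1/12}$, Eq. (A2) implies

$$
(w+pw')/(rN)^2=o(rG).\tag{A3}
$$

Now use $H(D)=H(D-e_j)-e_jh_0(D-e_j)^2$. By maximality, $|0\rangle_j$ is a top eigenvector of the $j$th marginal of $\tilde\sigma=h_0(D-e_j)\phi$. Thus

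$$
\langle1-F_j\rangle_{\tilde\sigma,v^s}\ge\tfrac p2\langle v^s|e_j|v^s\rangle .
$$

Also $\|\tilde\sigma-\sigma\|^2\le Cw/(rN)^2$. The triangle inequality for the positive operator $1-F_j$ gives

$$
(1-Y)_{0s}\ge\tfrac14p\eta_s-o(rG),\qquad s=0,1.\tag{A4}
$$

*The terms $\mathcal W_{00}$ and $\mathcal W_{01}$.* Let $D_1,D_2$ denote $D$ on the two copies. Their sum commutes with every $F_j$, so we may treat its eigenspaces separately.

If $D_1+D_2\le N/4$, then $Y\ge\frac12$, because each party with $F_j=-1$ contributes at least one to the sum. Put $a=(1-t)^N\le e^{-1}$. We have $\prod_j(1-tF_j)\le a^Y$ and $|F_{\rm all}-Y|\le N(1-Y)$. By (11) and concavity on $[\frac12,1]$,

$$
\mathcal W\ge1-a^Y-(1-a)Y-Nt^N(1-Y)\ge\big[(1-\sqrt a)^2-Nt^N\big](1-Y).
$$

This covers all of $v^0\otimes v^0$.

The remaining components of $v^0\otimes v^1$ have $D_1\le2rN$ and $D_1+D_2=(1-y)N$, with $r'-2r\le y\le\frac34$. Let $\Pi_j$ project onto $|00\rangle_j$. The inequalities

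$$
\pm(F_j-\Pi_j)\le\sqrt r+(e_j\otimes1)/\sqrt r
$$

are checked directly on the spaces spanned by $|bc\rangle$ and $|cb\rangle$. They imply

$$
0\le1-tF_j\le\exp\big[t\big(-\Pi_j+\sqrt r+(e_j\otimes1)/\sqrt r\big)\big].
$$

Take tensor products and use $y\le\frac1N\sum_j\Pi_j\le y+2r$. Each normalized component then satisfies

$$
\langle\mathcal W\rangle\ge1-e^{-\gamma(y-3\sqrt r)}-\lambda(y+5\sqrt r)-t^N\ge cr'.
$$

The last step uses $\sqrt r=o(r')$ and $1-e^{-\gamma z}\ge(\lambda+c)z$ on $[0,\frac34]$, which follows from (11) and concavity. Thus

$$
\mathcal W_{00}\ge c(1-Y)_{00},\qquad\mathcal W_{01}\ge cr'(1-Y)_{01}.\tag{A5}
$$

*The term $\mathcal W_{02}$.* The operator $X_i=\operatorname{Tr}_i|v^0\rangle\langle v^2|$ has rank at most $d$. We claim that

$$
\sum_{j\ne i}\|\operatorname{Tr}_jX_i\|_2^2\le\|X_i\|_1^2+o(N)\|X_i\|_2^2 .\tag{A6}
$$

For $X_i\neq0$, a singular value decomposition gives $X_i=\|X_i\|_1\operatorname{Tr}_i|\alpha\rangle\langle\xi|$. Here $\alpha,\xi$ are unit vectors with the same marginal on $i$, of purity $P=\|X_i\|_2^2/\|X_i\|_1^2$. On the other parties, $\alpha$ is supported on $\sum e_j\le2rN$ and $\xi$ on $\sum(1-e_j)\le2r'N$.

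Apply (7) to both vectors. By (5) and Cauchy-Schwarz, the parties that are not outer for both contribute at most $1+o(N)P$ to $\sum_j\operatorname{Tr}\alpha_{ij}\xi_{ij}$. The rest contribute

$$
\mathbb E\Big[\operatorname{Tr}\alpha_i^a\xi_i^b\sum_j\operatorname{Tr}\alpha_j^a\xi_j^b\Big]+o(N)P .
$$

Conditional states inherit the support constraints, and $\operatorname{Tr}\alpha^a_j\xi^b_j\le2\operatorname{Tr}e_j\alpha_j^a+2\operatorname{Tr}(1-e_j)\xi_j^b$. The inner sum is therefore $o(N)$, which proves (A6).

If $Y_{02}=0$, then $\mathcal W_{02}=0$. Otherwise put $\beta=t\sum_i\|X_i\|_1^2/\sum_i\|X_i\|_2^2\le1$. For $\mu=\mu_{v^0,v^2}$, Eq. (A6) gives $\mu[|Z|^2]\le(1+\beta+o(\gamma))\mu[|Z|]$. Since $v^0\perp v^2$, Cauchy-Schwarz yields

$$
\mathcal W_{02}=\mu(Z\ne\emptyset)-\lambda Y_{02}\ge\Big(\frac\gamma{1+\beta+o(\gamma)}-\lambda\Big)Y_{02}.
$$

If $\gamma_\infty>\gamma_c$ or $\beta\le\frac12$, this is at least $cY_{02}$. In every case it is at least $-\omega'Y_{02}$, for a sequence $\omega'\to0$ independent of $\phi$ and $\nu$. We choose $\nu=\max\{r,\sqrt{\omega'}\}$.

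Splitting off the rank-one term belonging to $|0\rangle_i$ shows that $\|X_i\|_1\le\|X_i\|_2+2\|e_iv^0\|$. In the remaining case, $\gamma_\infty=\gamma_c$ and $\beta>\frac12$, we have $t\to0$ and hence

$$
Y_{02}\le Ct\eta_0\le Cp\eta_0/\nu .
$$

The possible loss $\omega'Y_{02}$ is then $o(p\eta_0)$, and $rY_{02}\le Cp\eta_0$. With (A4) and (A5), all cases give

$$
\mathcal W_{00}+2\mathcal W_{01}+2\mathcal W_{02}\ge crG.\tag{A7}
$$

*The localization error.* Let $L$ run over the following functions of $(D_1,D_2)$:

$$
h_*\otimes h_*,\quad h_0\otimes h_0,\quad h_0\otimes h_1,\quad h_1\otimes h_0,\quad h_0\otimes h_2+h_2\otimes h_0 .
$$

Their squares sum to one. With $\mathcal E=\mathcal W-\sum_LL\mathcal WL$, we have

$$
\Gamma=\mathcal W_{00}+2\mathcal W_{01}+2\mathcal W_{02}+2(\mathcal WF_{\rm all})_{02}+\langle\mathcal E\rangle_\phi.\tag{A8}
$$

A swap $F_A$ connects the supports of $h_0\otimes h_2$ and $h_2\otimes h_0$ only if $|A|\ge(1-2r-2r')N$. The absolute coefficients of these swaps in $\mathcal W$ sum to at most $t^{N/2}$, and $F_{\rm all}$ has coefficient zero. For $j\notin A$,

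$$
0\le(F_AF_{\rm all})_{02}\le\|X_j\|_1^2\le d\|X_j\|_2^2\le dNY_{02}.
$$

The fourth term of (A8) is therefore $o(rG)$.

Let $\|K\|_\times$ be the supremum of $|\langle\chi_1\otimes\chi_2|K|\chi_3\otimes\chi_4\rangle|$ over unit vectors. This norm is invariant under transposition of the second copy. That transposition turns $tF_j$ into a maximally entangled projector $\Phi_j$.

Conjugating $\Phi_j$ by $e^{zD_1}$ gives a rank-one idempotent of norm $[1+4t(1-t)\sinh^2\operatorname{Re}z]^{1/2}$. Its complementary idempotent has the same norm. Hence $e^{zD_1}\prod_j(1-\Phi_j)e^{-zD_1}$ has bounded norm on $|z|=\gamma^{-1/2}$. Cauchy's estimate gives

$$
\|[D_1,[D_1,\mathcal W]]\|_\times\le C\gamma ,
$$

since the other terms of $\mathcal W$ contribute only $O(1)$. For each cutoff $h$, Fourier inversion of its smooth, compactly supported derivative gives

$$
\|[h(D_1),K]\|_\times\le C(rN)^{-1}\|[D_1,K]\|_\times .
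$$

The same bounds hold on the second copy.

Split the last $L$ into its two products, which changes $\mathcal E$ by at most $2t^{N/2}$ in this norm. Then apply $hKh=\frac12\{h^2,K\}-\frac12[h,[h,K]]$ on each copy. The terms containing only anticommutators sum to $\mathcal W$. Therefore

$$
\|\mathcal E\|_\times\le C\gamma/(rN)^2=Ct/(r^2N).\tag{A9}
$$

It remains to make the error proportional to $G$. The block of $\mathcal E$ between eigenvalues $x=(x_1,x_2)$ and $y=(y_1,y_2)$ of $(D_1,D_2)$ is that of $\mathcal W$ times $\frac12\sum_L(L(x)-L(y))^2$. A nonzero block has $x_1+x_2=y_1+y_2$ and the following properties.

1. One of the four values is at most $2rN$. Otherwise $h_*\otimes h_*=1$ on both sides.
2. One value lies in $[rN,(1-r)N]$. Otherwise conservation of the sum forces $L(x)=L(y)$ for every $L$.
3. At least two values lie in $[rN/3,(1-r/3)N]$, the union of the two shells. This follows from property 2 and conservation.

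Decompose each of the four vectors in $\langle\mathcal E\rangle_\phi$ according to the two shells and the two end intervals. The lower end interval has weight at most $p$. Properties 1 and 3, together with (A2) and (A9), give

$$
|\langle\mathcal E\rangle_\phi|\le\frac{Ct}{r^2N}\big(w+\sqrt{ww'}+w'\sqrt p\big)\le\frac{CtG}{r^3Np^{3/2}}\le\frac{CG}{r^{9/2}\sqrt N}=o(rG).
$$

Equations (A7) and (A8) now prove (A1).

*The remaining assertions.* An operator on at most two parties changes $D$ by at most two. The one-copy version of the double-commutator formula therefore gives, for $|A|\le2$,

$$
\|\phi_A-\sigma_A-\phi'_A\|_1\le\frac{Cw}{(rN)^2},\qquad
\|\phi'_j-v^1_j-v^2_j\|_1\le\frac{C(w+w')}{(rN)^2}.
$$

By (A2) and (A3), the first quantity is $o(rG)$, and

$$
\langle Y\rangle_{\sigma,\phi'}\le p\|v^1\|^2+Y_{02}+o(rG)\le CG/r .
$$

This proves (16). If $\Gamma=0$, then $\eta_0=\eta_1=Y_{02}=0$. Thus $\sigma\propto|0\cdots0\rangle$, $v^1=0$, and $\phi=\sigma+\phi'$ with orthogonal local supports. $\square$

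### Proof of the pair estimate, Lemma 5

For $0\le u\le t$, set $u_k=t$ on $U$ and $u_k=u$ elsewhere. Define

$$
g(u)=\Big\langle\prod_k(1-u_kF_k)\Big\rangle_\psi,\qquad b(u)=1-2tu+u^2 .
$$

Then $g(0)=g_U$, $g(t)=f(\psi)$ and $b(t)=1-t^2$. For a good pair $l=\{i,j\}$, put $R=\prod_{k\notin l}(1-u_kF_k)$. Differentiation gives

$$
-\Big(\frac g{b^m}\Big)'=\frac1{b^{m+1}}\sum_l\Big\langle\big[(1-u^2)(F_i+F_j-2t)+2u(1-tu)(1-F_l)\big]R\Big\rangle_\psi.\tag{A10}
$$

The factors $b^{m+1}$, $1-u^2$ and $1-tu$ are $1+o(1)$.

Fix $l$, and write $\epsilon=\epsilon_l$ and $\Omega_i=P_i-t+t\epsilon$. Let $\delta'$ stand for any bound of the form $C\delta^{1/4}+o(1)$. Decompose

$$
\psi=\alpha+\chi,\qquad\alpha=Q_l\psi,\qquad\chi=\zeta+\xi,
$$

where $\zeta$ is the part of $\chi$ with at most $\sqrt d$ broken pairs. Thus $\|\xi\|^2=\epsilon-\epsilon'_l$, and $\alpha$ has a normalized tensor factor $\varphi$ on $l$. Both on $l$ and outside $l$, the marginals of $\psi$ are sums of those of $\alpha$ and $\chi$. Also $\chi_i=\zeta_i+\xi_i$. Hence

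$$
(1-\epsilon)^2(P_i(\varphi)-t)+2\operatorname{Tr}\alpha_i\chi_i+P_i(\chi)=P_i-t(1-\epsilon)^2\le2\Omega_i .\tag{A11}
$$

All three terms on the left are nonnegative, and $P_i(\zeta),P_i(\xi)\le2\Omega_i$. By (5), (10) and Cauchy-Schwarz,

$$
\sum_k\sqrt{P_k}=o(d),\qquad\sum_{k\ne k'}\sqrt{P_{kk'}}=o(d^2).\tag{A12}
$$

*The two-party term.* We have $\|R\|\le C$ and $|1-R|\le C(|\sum_{k\notin l}u_kF_k|+Nt^2)$. Since $\langle F_kF_{k'}\rangle_{\alpha,\chi}\le\epsilon\sqrt{P_{kk'}}$, Eq. (A12) gives $\|(1-R)\alpha\otimes\chi\|^2=o(\epsilon)$.

The operator $1-F_l$ commutes with $R$ and annihilates $\alpha\otimes\alpha$. In particular, $\|(1-F_l)\psi\otimes\psi\|\le C\sqrt\epsilon$. Using $\|\chi\otimes\chi\|=\epsilon$, we obtain

$$
|\langle(1-F_l)(1-R)\rangle_\psi|\le\delta'\epsilon,\qquad
|\langle(1-F_l)R\rangle_\psi-2\epsilon|\le\delta'\epsilon .\tag{A13}
$$

The second bound uses $2\epsilon(1-\epsilon)\le1-P_{ij}\le2\epsilon$.

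*The one-party term.* Define a seminorm by

$$
[X]^2=d\sum_{Z\ni i,\ Z\not\ni j}\Big(1-\prod_{k\in Z\setminus l}(1-du_k)\Big)\|X_Z\|_2^2 .
$$

By (2) and the union bound,

$$
[\phi\phi'^\dagger]^2=\langle F_i(1-tF_j)(1-R)\rangle_{\phi,\phi'}\le\langle F_i(1-R)\rangle_{\phi,\phi'}\le t\sum_{k\notin l}\operatorname{Tr}\phi_{ik}\phi'_{ik}.\tag{A14}
$$

The product form of $\alpha$, with (A11) and (A12), gives

$$
[\alpha\alpha^\dagger]^2\le(P_i(\varphi)-t)\,t\sum_kP_k=o(\Omega_i),\qquad
[\alpha\chi^\dagger]^2\le\operatorname{Tr}(\varphi_i\chi_i)\,t\sum_k\sqrt{P_k}=o(\Omega_i).
$$

By (5), $t\sum_kP_{ik}(\xi)\le C\Omega_i$. For $\zeta$ we claim the stronger bound

$$
t\sum_{k\ne i}P_{ik}(\zeta)\le t\epsilon^2+o(P_i(\zeta))\le(\delta+o(1))\Omega_i.\tag{A15}
$$

Apply (7) to the normalization of $\zeta$. All but $o(d)$ parties belong to good pairs that are entirely outer, and (5) handles the exceptions. If $k$ belongs to such a pair $l'$, then $\zeta_{l'}^a\le2Q_{l'}+2(1-Q_{l'})\zeta^a_{l'}(1-Q_{l'})$. Therefore

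$$
\|\zeta_k^a\|\le4\sqrt{P_k(\psi)}+2\Pr\nolimits_{\zeta^a}(l'\text{ is broken}).
$$

The sum over these $k$ is $o(d)$, because at most $\sqrt d$ pairs are broken in $\zeta^a$. By (7), these parties contribute $o(d)P_i(\zeta)$ to $\sum_kP_{ik}(\zeta)$. This proves (A15).

Equation (A14), Cauchy-Schwarz and the triangle inequality now give

$$
[\psi\psi^\dagger]^2\le\langle F_i(1-R)\rangle_\xi+\delta'\Omega_i\le C\Omega_i .
$$

Since $\theta(\gamma)\ge\frac12-o(1)$, Eqs. (5) and (8) applied to $\xi$ yield

$$
\begin{aligned}
\int_0^t\langle F_i(1-R)\rangle_\xi\,du&\le\mu_\xi\big[1_{i\in Z}(1-1/|Z|)\big]+t^2\sum_{k\in U}P_{ik}(\xi)\\
&\le\big(\tfrac12+o(1)\big)tP_i(\xi)+2t^2\epsilon^2 .
\end{aligned}
$$

Next, apply $x^2\le\frac32(x-t)_+^2+\frac32tx$, valid for $x\ge0$, to the eigenvalues of $\xi_i$. As $\xi_i\le\psi_i$, eigenvalue monotonicity gives

$$
P_i(\xi)\le\tfrac32(P_i-t)+\tfrac32t(\epsilon-\epsilon_l').
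$$

Finally, $F_i-t=F_i(1-tF_j)-t(1-F_l)$, so

$$
\langle(F_i-t)R\rangle_\psi=P_i-t-[\psi\psi^\dagger]^2+t\langle(1-F_l)(1-R)\rangle_\psi .
$$

This has modulus at most $C\Omega_i$, and the preceding estimates show that

$$
\int_0^t\langle(F_i-t)R\rangle_\psi\,du\ge t\Big[\tfrac14(P_i-t)-\tfrac34t(\epsilon-\epsilon_l')-\delta'\Omega_i\Big].
$$

The same holds for $j$. Together with (A13), the contribution of $l$ to the integral of (A10) is at least

$$
\frac t4(P_i+P_j-2t)+t^2\Big(\frac\epsilon2+\frac{3\epsilon_l'}2\Big)-\delta't(\Omega_i+\Omega_j).
$$

Choose $\delta$ so small that eventually $\delta'\le1/20$. Summing over $l$ proves (17). $\square$

## References

[1] C. Eltschka and J. Siewert, *Maximum N-body correlations do not in general imply genuine multipartite entanglement*, Quantum **4**, 229 (2020), arXiv:1908.04220.

[2] M. C. Tran, B. Dakić, W. Laskowski and T. Paterek, *Correlations between outcomes of random measurements*, Phys. Rev. A **94**, 042302 (2016).

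[3] N. Wyderka and O. Gühne, *Characterizing quantum states via sector lengths*, arXiv:1905.06928.

[4] D. Miller, D. Loss, I. Tavernelli, H. Kampermann, D. Bruß and N. Wyderka, *Shor-Laflamme distributions of graph states and noise robustness of entanglement*, arXiv:2207.07665.

[5] E. Serrano-Ensástiga, O. Giraud and J. Martin, *Multiqubit monogamy relations beyond shadow inequalities*, arXiv:2507.12680.

[6] F. G. S. L. Brandão and A. W. Harrow, *Quantum de Finetti theorems under local measurements with applications*, arXiv:1210.6367.

[7] F. G. S. L. Brandão, M. Piani and P. Horodecki, *Generic emergence of classical features in quantum Darwinism*, Nat. Commun. **6**, 7908 (2015).

[8] X.-L. Qi and D. Ranard, *Emergent classicality in general multipartite states and channels*, arXiv:2001.01507.

[9] W. Matthews, S. Wehner and A. Winter, *Distinguishability of quantum states under restricted families of measurements with an application to quantum data hiding*, arXiv:0810.2327.

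[10] C. Lancien and A. Winter, *Distinguishing multi-partite states by local measurements*, arXiv:1206.2884.

[11] B. Simon, *Semiclassical analysis of low lying eigenvalues I*, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[12] E. M. Rains, *Quantum weight enumerators*, IEEE Trans. Inf. Theory **44**, 1388 (1998).

[13] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chap. 5.
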